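\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\kk}{\Bbbk}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\lk}{lk}

\title{Doubly exponential connectivity through bounds for the Castelnuovo--Mumford regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We strengthen two results of Balletti on the connectivity of 1-skeleta. If the missing faces of a simplicial $d$-pseudomanifold have bounded size and no link contains a large induced cross-polytope, then its connectivity is at least doubly exponential in $d$. For flag complexes without induced 4-cycles, we prove a doubly exponential bound in $k$ for every vertex minimal $k$-cycle, whatever its dimension. The latter follows from a new bound in commutative algebra: a linearly presented edge ideal in $n$ variables has regularity $O(\log\log n)$. This improves the logarithmic bound of Dao, Huneke and Schweig, and removes the top homology hypothesis from the doubly logarithmic bound of Constantinescu, Kahle and Varbaro.
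\end{abstract}

\maketitle

\section{Introduction}

A graph on more than $m$ vertices is \emph{$m$-connected} if it stays connected whenever fewer than $m$ vertices are deleted. Barnette \cite{Bar82}, extending Balinski's theorem on polytopes \cite{Bal61}, showed that the 1-skeleton of a $d$-pseudomanifold is $(d+1)$-connected. Athanasiadis \cite{Ath11} raised this to $2d$ for flag simplicial pseudomanifolds, and bounds between the two were found in \cite{BV15,AGV15}. Balletti \cite{Bal17} treated the wider class of vertex minimal $k$-cycles, which contains all simplicial $k$-pseudomanifolds.

\begin{thm}[Balletti]\label{thm:Bal}
Let $G$ be the 1-skeleton of a vertex minimal $k$-cycle $\Delta$, with $k\geq 2$.
\begin{enumerate}
\item[(a)] If the missing faces of $\Delta$ have size at most $s$, then $G$ is $\left\lceil\frac{sk}{s-1}\right\rceil$-connected.
\item[(b)] If $\Delta$ is flag and has no induced $m$-cycle for $4\leq m\leq q+3$, where $q\geq1$, then $G$ is $\left\lceil (q+1)\left(\frac{q+4}{2}\right)^{k-2}+1\right\rceil$-connected.
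\end{enumerate}
\end{thm}

The value in (a) is attained by joins of boundaries of simplices. Part (b) rests on the bound $\reg\kk[\Delta]=O(\log n)$ of Dao, Huneke and Schweig \cite{DHS13} for such complexes on $n$ vertices. A much stronger estimate is known when the homology lies in the top dimension \cite{CKV16,CKV19}.

\begin{thm}[Constantinescu, Kahle, Varbaro]\label{thm:CKV}
Let $\Delta$ be a $d$-dimensional flag complex with no induced $m$-cycle for $4\leq m\leq q+3$, where $q\geq1$. If $\HH_d(\Delta)\neq0$, then $\Delta$ has more than $\left((q+4)^2/12\right)^{2^{d-3}}$ vertices.
\end{thm}

It is remarked in \cite{CKV16} that the argument does not readily extend to homology in lower degrees. In that case the logarithmic bound has, to our knowledge, remained the best one. The distinction matters for connectivity, because a separating set need not carry homology in its top dimension.

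In this note we improve both parts of Theorem~\ref{thm:Bal}. Under the hypotheses of (b), with nothing added, we show that the connectivity is at least
\[
2^{(5/4)^{k-11}}\quad\text{if }q=1,\qquad\qquad r^{r^{k-2}},\ \text{ with }r=\left\lfloor\tfrac{q+2}{2}\right\rfloor,\quad\text{if }q\geq2.
\]
Even the deletion of fewer than this number of whole faces leaves $G$ connected (Corollary~\ref{cor:flag}). Under the hypotheses of (a), let $d=\dim\Delta$ and let $t$ be the largest dimension of a cross-polytope whose boundary is induced in a link of $\Delta$. We show that the connectivity is at least
\[
2^{E},\qquad\text{where }E=\frac{e^{(k-1)/D}}{(2d+2)^s}\ \text{ and }\ D=s(2s-3)2^{s-2}\,t
\]
(Corollary~\ref{cor:general}). For pseudomanifolds with $s$ and $t$ fixed, this is doubly exponential in $d$. We do not know whether doubly exponential growth is optimal.

We keep the strategy of \cite{Bal17}: a separating set spans a complex of regularity at least $k$, so it suffices to bound the regularity in a way that applies to all restrictions of $\Delta$. What is new are three such bounds, Theorems~\ref{thm:long}, \ref{thm:square} and~\ref{thm:general}, each doubly logarithmic in the number of vertices. For the first two we work outside the star of a vertex, as Adiprasito, Nevo and Tancer \cite{ANT20} do in their proof of an exponential bound, but we measure independent sets instead of counting vertices. For the third we combine the double counting of facets in \cite{CKV16} with a theorem of Yolov \cite{Yol18}.

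\section{Preliminaries}

All simplicial complexes are finite, and homology is reduced, with coefficients in a fixed field $\kk$. We write $V(\Delta)$ for the vertex set of $\Delta$ and $\Delta|_W$ for the subcomplex induced on $W\subseteq V(\Delta)$, also called a \emph{restriction}. We put $\Delta-W=\Delta|_{V(\Delta)\setminus W}$, and denote the link of a face $\tau$ by $\lk_\Delta\tau$. A \emph{missing face} is a minimal subset of $V(\Delta)$ that is not a face, and $\Delta$ is \emph{flag} if all its missing faces have size two. By Hochster's formula \cite{Hoc77}, the regularity of the Stanley--Reisner ring of $\Delta$ is
\begin{equation}\label{eq:hoch}
\reg\kk[\Delta]=\max\{k+1 : \HH_k(\Delta|_W)\neq0\text{ for some }W\subseteq V(\Delta)\}.
\end{equation}

Following \cite{Bal17}, $\Delta$ is a \emph{vertex minimal $k$-cycle} if $\HH_k(\Delta|_W)\neq0$ holds exactly for $W=V(\Delta)$. The field is arbitrary, and a $d$-pseudomanifold is a vertex minimal $d$-cycle over $\mathbb{F}_2$. Every complex with $\HH_k\neq0$ has a restriction that is a vertex minimal $k$-cycle. Part (b) of the next lemma is the key observation of \cite{Bal17}.

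\begin{lem}\label{lem:MV}
Suppose that $\HH_k(\Delta)\neq0$.
\begin{enumerate}
\item[(a)] If $x$ is a vertex with $\HH_k(\Delta-x)=0$, then $\HH_{k-1}(\lk_\Delta x)\neq0$.
\item[(b)] If $\Delta$ is a vertex minimal $k$-cycle and $\Delta-S$ is disconnected, then $\HH_{k-1}(\Delta|_S)\neq0$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $\Delta$ is the union of two subcomplexes with $\HH_k=0$, so by the Mayer--Vietoris sequence their intersection has $\HH_{k-1}\neq0$. For (a), take $\Delta-x$ and the star of $x$. For (b), take $\Delta-U_1$ and $\Delta-U_2$, where $U_1,U_2$ are nonempty, partition $V(\Delta)\setminus S$, and are joined by no edge.
\end{proof}

Graph-theoretic terms refer to the 1-skeleton. We write $N(x)$ for the set of neighbors of $x$ and $N[x]=N(x)\cup\{x\}$. Cliques may be empty. In a flag complex the cliques are the faces, and $\lk_\Delta x=\Delta|_{N(x)}$.

\begin{lem}\label{lem:out}
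Let $\Delta$ be flag with $\HH_k(\Delta)\neq0$, and let $v$ be a vertex. There is a restriction $\Gamma$ containing $N[v]$ such that $\HH_k(\Gamma)\neq0$, the set $R=V(\Gamma)\setminus N[v]$ is nonempty, and $\HH_{k-1}(\lk_\Gamma x)\neq0$ for every $x\in R$.
\end{lem}

\begin{proof}
Take $\Gamma$ minimal among the restrictions that contain $N[v]$ and have $\HH_k\neq0$. Then $R\neq\emptyset$ because $\Delta|_{N[v]}$ is a cone, and Lemma~\ref{lem:MV}(a) applies to every $x\in R$.
\end{proof}

For $q\geq1$, we call $\Delta$ \emph{$q$-step linear} if it is flag and has no induced $m$-cycle for $4\leq m\leq q+3$. By \cite[Theorem~2.1]{EGHP05}, this means that the Stanley--Reisner ideal is quadratic and its resolution is linear for $q$ steps. The property passes to restrictions and links. In a 1-step linear complex, the absence of induced 4-cycles gives the following two facts.
\begin{enumerate}
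\item[(F1)] If $x\notin N[y]$, then $N(x)\cap N(y)$ is a clique.
\item[(F2)] If $xy$ and $x'y'$ are edges, $x'\in N[x]$ and $y'\in N[y]$, then $y'\in N[x]$ or $y\in N[x']$.
\end{enumerate}

For a set $U$ of vertices, the \emph{fractional independence number} $\alpha^*(U)$ is the largest total of nonnegative weights on $U$ such that every clique has weight at most $1$. It is monotone in $U$, it is at least the size of any independent subset of $U$, and it is at most the number of cliques in any cover of $U$. Deleting a clique lowers it by at most $1$. If $\alpha^*(U)\geq A>0$, then $U$ carries a probability distribution in which every clique has probability at most $1/A$. Finally, linear programming duality gives weights $\mu(K)\geq0$ on the cliques $K\subseteq U$ with
\begin{equation}\label{eq:dual}
\sum_K\mu(K)=\alpha^*(U),\qquad\qquad \sum_{K\ni x}\mu(K)=1\quad\text{for all }x\in U.
\end{equation}
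Duality itself gives ``$\geq1$'' in the second formula, and equality is reached by moving weight from cliques $K\ni x$ to $K\setminus\{x\}$.

\section{Doubly logarithmic suitable bounds}

In the language of \cite{Bal17}, a bound for the regularity is \emph{suitable} if it also holds for all restrictions. The three bounds of this section are suitable because their hypotheses pass to restrictions. We begin with the simplest case, in which induced 5-cycles are excluded as well as 4-cycles.

\begin{thm}\label{thm:long}
Let $q\geq2$ and $r=\lfloor(q+2)/2\rfloor$. Let $\Delta$ be $q$-step linear with $\HH_k(\Delta)\neq0$, where $k\geq1$. Then, for every vertex $v$, the complex $\Delta-N[v]$ contains an independent set of size $r^{r^{k-1}}$. Consequently, every $q$-step linear complex $\Delta$ on $n\geq2$ vertices satisfies
\[
\reg\kk[\Delta]\leq\log_r\log_r n+2.
\]
\end{thm}

\begin{proof}
Call a sequence of vertices $z_0,z_1,\dots$ \emph{taut} if consecutive terms are adjacent and $z_{i+1}\notin N[z_{i-1}]$ for all $i$. A taut sequence with at most $q+3$ terms is an induced path. Otherwise, choose $i,j$ with $j-i\geq2$ as small as possible such that $z_j\in N[z_i]$. Tautness gives $j-i\geq3$, and $z_j\neq z_i$ since $z_{j-1}\notin N[z_i]$. So $z_i,\dots,z_j$ is an induced cycle of length between $4$ and $q+3$, a contradiction.

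Put $a_0=1$ and $a_k=r^{r^{k-1}}$ for $k\geq1$. We show by induction on $k\geq0$ that $\Delta-N[v]$ has an independent set of size $a_k$. Replace $\Delta$ by the complex $\Gamma$ of Lemma~\ref{lem:out}, and let $R$ be as in that lemma. The case $k=0$ holds since $R\neq\emptyset$.

Let $k\geq1$. If some edge joins $R$ to $N[v]$, let $x_0\in R$ and $x_{-1}\in N(v)$ be its endpoints. If not, let $x_0$ be any vertex of $R$ and $x_{-1}$ any of its neighbors. A neighbor exists because $\HH_{k-1}(\lk_\Delta x_0)\neq0$.

Every taut sequence $x_{-1},x_0,\dots,x_j$ with $j\leq q$ has $x_0,\dots,x_j\in R$. This is clear if no edge leaves $R$. In the other case $v,x_{-1},x_0,\dots,x_j$ is taut and has at most $q+3$ terms, so it is an induced path. Given such a sequence, we may therefore apply the induction hypothesis to $\lk_\Delta x_j$ and its vertex $x_{j-1}$. We get $a_{k-1}$ pairwise nonadjacent vertices in $N(x_j)\setminus N[x_{j-1}]$, and each of them extends the sequence to a taut one. Fixing these extensions for every sequence, we obtain a tree rooted at $x_{-1},x_0$.

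If $k=1$, follow one branch down to $x_q$. Then $x_0,x_2,x_4,\dots$ are $\lfloor q/2\rfloor+1=r$ independent vertices of $R$.

If $k\geq2$, follow all branches down to depth $r$, which is possible as $r\leq q$. There are $a_{k-1}^{\,r}=a_k$ of them, and they end in $R$. If two branches first differ at index $i\geq1$, then
\[
x_r,\dots,x_i,\ x_{i-1},\ x'_i,\dots,x'_r
\]
is taut and has at most $2r+1\leq q+3$ terms. Hence $x_r$ and $x'_r$ are distinct and nonadjacent. This completes the induction, and the bound for the regularity follows from \eqref{eq:hoch}.
\end{proof}

When induced 5-cycles are allowed, the leaves of this tree may be adjacent already at depth two. We get around this with a second moment argument for $\alpha^*$. The resulting recursion only gains once $\alpha^*$ exceeds a constant, so we first prove a linear bound. The covering used in (b) is the one in Wagon's argument \cite{Wag80}.

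\begin{lem}\label{lem:linear}
Let $\Delta$ be 1-step linear with $\HH_k(\Delta)\neq0$, where $k\geq0$.
\begin{enumerate}
\item[(a)] At least $k+2$ cliques are needed to cover $V(\Delta)$.
\item[(b)] For every vertex $v$, the complex $\Delta-N[v]$ contains an independent set of size $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Both claims are clear for $k=0$, so let $k\geq1$.

(a) We use induction on $k$, and may assume that $\Delta$ is a vertex minimal $k$-cycle. Let $K$ be one of the cliques of a cover. As $\Delta$ is not a simplex, we can choose $y\notin K$ with $|N(y)\cap K|$ minimum. We have $\HH_{k-1}(\lk_\Delta y)\neq0$ by Lemma~\ref{lem:MV}(a).

Suppose that there is a vertex $x\in N(y)\cap K$. Since $\lk_\Delta y$ is not a cone with apex $x$, there is $y'\in N(y)\setminus N[x]$, and $y'\notin K$. The set $N(y')\cap K$ omits $x$ and is at least as large as $N(y)\cap K$, so it contains some $x'\notin N(y)$. Then $x,y,y',x'$ is an induced 4-cycle, a contradiction. Thus $N(y)\cap K=\emptyset$. The other cliques of the cover therefore cover $N(y)$, and by induction there are at least $k+1$ of them.

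(b) Replace $\Delta$ by the complex $\Gamma$ of Lemma~\ref{lem:out}. Let $I$ be a largest independent subset of $R$, and let $u\in I$. By (F1), the neighbors of $u$ that are adjacent to a vertex of $(I\setminus\{u\})\cup\{v\}$ are covered by $|I|$ cliques. The remaining neighbors of $u$ lie in $R$. They form a clique, since two nonadjacent ones could replace $u$ in $I$. So $N(u)$ is covered by $|I|+1$ cliques, and (a) applied to $\lk_\Delta u$ gives $|I|+1\geq k+1$.
\end{proof}

\begin{lem}\label{lem:moment}
Let $\Delta$ be 1-step linear, $R\subseteq V(\Delta)$, $w\in V(\Delta)$ and $B,C>0$. Suppose that $(u,x,y)$ is a random triple of vertices with
\[
u\in N(w),\qquad x\in (R\cap N(u))\setminus N[w],\qquad y\in R\cap N(u)\cap N(x),
\]
such that every clique $K$ satisfies
\[
\Pr(u\in K)\leq\frac1C,\qquad \Pr(x\in K\mid u)\leq\frac1B,\qquad \Pr(y\in K\mid u,x)\leq\frac1C .
\]
Then $\alpha^*(R)^2\geq BC^2/4$.
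\end{lem}

\begin{proof}
Let $\mu$ be as in \eqref{eq:dual} for $U=R$. For $a,b\in R$ put $\phi(a,b)=\sum_{K\supseteq\{a,b\}}\mu(K)$. If $\phi(a,b)>0$, then $b\in N[a]$. Moreover, if $a$ is fixed and $b$ is random and lies in each clique with probability at most $\varepsilon$, then $\EE\,\phi(a,b)\leq\varepsilon$ by \eqref{eq:dual}.

For cliques $K,L\subseteq R$ let $p(K,L)=\Pr(x\in K,\,y\in L)$. By \eqref{eq:dual}, we have $\sum_{K,L}\mu(K)\mu(L)p(K,L)=1$. Let $(u',x',y')$ be an independent copy of $(u,x,y)$. The Cauchy--Schwarz inequality gives
\[
\frac{1}{\alpha^*(R)^2}\leq\sum_{K,L}\mu(K)\mu(L)p(K,L)^2=\EE\big[\phi(x,x')\phi(y,y')\big].
\]
Whenever $\phi(x,x')\phi(y,y')>0$, fact (F2) shows that $y'\in N[x]$ or $y\in N[x']$. By the symmetry between the two triples,
\begin{equation}\label{eq:moment}
\frac{1}{\alpha^*(R)^2}\leq2\,\EE\big[\phi(x,x')\,\phi(y,y')\,\mathbf{1}_{y'\in N[x]}\big].
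\end{equation}
Note that $u'\neq x$, since $u'\in N(w)$ and $x\notin N[w]$. We split the expectation in \eqref{eq:moment} into two parts.

First consider the event $u'\notin N(x)$. On this event, $y'\in N[x]$ forces $y'$ into $N(x)\cap N(u')$, which is a clique by (F1). We average successively over $y$, $y'$ and $x'$, each time keeping the remaining variables fixed. The factor $\phi(y,y')$ contributes at most $1/C$, the indicator at most $1/C$, and $\phi(x,x')$ at most $1/B$.

Now consider the event $u'\in N(x)$. It says that $u'$ lies in $N(x)\cap N(w)$, again a clique by (F1). We drop the indicator of $y'\in N[x]$ and average successively over $y'$, $x'$ and $u'$. The factor $\phi(y,y')$ contributes at most $1/C$, the factor $\phi(x,x')$ at most $1/B$, and the event itself at most $1/C$.

Each part is thus at most $1/(BC^2)$, and \eqref{eq:moment} gives the claim.
\end{proof}

\begin{thm}\label{thm:square}
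Let $\Delta$ be 1-step linear with $\HH_k(\Delta)\neq0$, where $k\geq9$. Then every vertex $v$ satisfies
\[
\alpha^*\big(V(\Delta)\setminus N[v]\big)\geq\beta_k,\qquad\text{where }\beta_k=5\cdot2^{(5/4)^{k-10}}.
\]
Consequently, every 1-step linear complex $\Delta$ on $n\geq2$ vertices satisfies
\[
\reg\kk[\Delta]\leq\log_{5/4}\log_2n+11.
\]
\end{thm}

\begin{proof}
We use induction on $k$. Since $\beta_9<9$ and $\beta_{10}=10$, the cases $k=9,10$ follow from Lemma~\ref{lem:linear}(b). Let $k\geq11$, replace $\Delta$ by the complex $\Gamma$ of Lemma~\ref{lem:out}, and let $R=V(\Delta)\setminus N[v]$.

We first observe that, for $j\in\{k-2,k-1\}$,
\begin{equation}\label{eq:obs}
\text{if }x\in R,\ W\subseteq N(x)\text{ and }\HH_j(\Delta|_W)\neq0,\text{ then }\alpha^*(W\cap R)\geq\beta_j.
\end{equation}
Indeed, $W\setminus R\subseteq N(x)\cap N(v)$ is a clique by (F1), so it is contained in $N[z]$ for some $z\in W$. Now apply the induction hypothesis to $\Delta|_W$ and $z$.

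Fix $w\in R$. We build a random triple as in Lemma~\ref{lem:moment}, with $B=\frac45\beta_{k-1}$ and $C=\beta_{k-2}$.

By \eqref{eq:obs} we have $\alpha^*(N(w)\cap R)\geq\beta_{k-1}\geq C$. Choose $u$ at random from $N(w)\cap R$ so that every clique has probability at most $1/C$.

Given $u$, we have $\HH_{k-1}(\lk_\Delta u)\neq0$. Apply Lemma~\ref{lem:out} to $\lk_\Delta u$ and its vertex $w$, obtaining a restriction $\Gamma_u$ and the set $R_u=V(\Gamma_u)\setminus N[w]$. By induction, $\alpha^*(R_u)\geq\beta_{k-1}$. The set $R_u\setminus R\subseteq N(u)\cap N(v)$ is a clique, so
\[
\alpha^*(R_u\cap R)\geq\beta_{k-1}-1\geq B.
\]
Choose $x$ at random from $R_u\cap R$ so that every clique has probability at most $1/B$.

Given $u$ and $x$, the complex $\lk_{\Gamma_u}x$ is a restriction of $\Delta$ to a subset of $N(u)\cap N(x)$, and it has $\HH_{k-2}\neq0$. By \eqref{eq:obs}, we can choose $y$ at random from $R\cap N(u)\cap N(x)$ so that every clique has probability at most $1/C$.

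Lemma~\ref{lem:moment} now gives
\[
\alpha^*(R)^2\geq\tfrac15\,\beta_{k-1}\beta_{k-2}^2=25\cdot2^{\frac{26}{8}(5/4)^{k-12}}\geq25\cdot2^{\frac{25}{8}(5/4)^{k-12}}=\beta_k^2,
\]
which completes the induction.

If $0\leq k\leq8$ and $\HH_k(\Delta)\neq0$, then $\Delta$ has two nonadjacent vertices. Hence, for every $k\geq0$,
\begin{equation}\label{eq:allk}
\HH_k(\Delta)\neq0\quad\Longrightarrow\quad |V(\Delta)|\geq\alpha^*(V(\Delta))\geq2^{(5/4)^{k-10}}.
\end{equation}
The bound for the regularity follows from \eqref{eq:hoch}.
\end{proof}

Theorem~\ref{thm:square} also improves two known bounds outside our main topic. By the identity between regularity and virtual cohomological dimension in \cite{CKV19}, a hyperbolic right-angled Coxeter group with $n$ generators has virtual cohomological dimension $O(\log\log n)$, where $O(\log n)$ was obtained there. Also, since $\dim\HH_k(\Delta)\leq n^{k+1}$, the total Betti number of a 1-step linear complex on $n$ vertices is $n^{O(\log\log n)}$, where $n^{O(\log n)}$ was obtained in \cite{ANT20}.

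We now turn to complexes that need not be flag. The role of the 4-cycle is taken by the boundary of the $t$-dimensional cross-polytope, that is, the join of $t$ copies of the $0$-sphere.

\begin{defn}
Let $\nu(\Delta)$ be the largest $t$ such that the link of some face of $\Delta$, possibly the empty face, has a restriction isomorphic to the boundary of the $t$-dimensional cross-polytope.
\end{defn}

If $\Delta$ is flag, then $\nu(\Delta)$ is the induced matching number of the complement of its 1-skeleton, and $\nu(\Delta)\leq1$ means that $\Delta$ is 1-step linear. Passing to a link or a restriction does not increase $\nu$, the dimension, the largest size of a missing face, or the number of facets.

The missing faces of $\Delta$ form a clutter. Deletion and contraction in this clutter correspond to restrictions and links, and its blocker consists of the complements of the facets. If $\nu(\Delta)\leq t$, then the clutter has no minor consisting of $t+1$ disjoint pairs. The main theorem of \cite{Yol18}, which extends a result of Balas and Yu \cite{BY89} on graphs, therefore reads as follows.

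\begin{thm}[\cite{Yol18}]\label{thm:Yol}
Suppose that $\Delta$ has $h$ missing faces, that the largest has size $\rho\geq2$, and that $\nu(\Delta)\leq t$. Then the number of facets of $\Delta$ is at most
\[
\sum_{m=0}^{t(2\rho-3)2^{\rho-2}}\binom{h}{m}\binom{\rho}{2}^m .
\]
\end{thm}

Let $\Delta$ have $n$ vertices. By the LYM inequality, $h\leq\binom nj$ for some $j\leq\rho$. Since $\binom\rho2\binom nj<n^\rho$ for $j\leq\rho\leq n$, we get $1+h\binom\rho2\leq n^\rho$. Hence, if $\rho\leq s$, the number of facets is at most $n^D$, where
\begin{equation}\label{eq:D}
D=s(2s-3)2^{s-2}\,t .
\end{equation}

\begin{thm}\label{thm:general}
Let $s\geq2$ and $t\geq1$, and let $D$ be as in \eqref{eq:D}. Let $\Delta$ be a complex on $n\geq2$ vertices, of dimension at most $d$, whose missing faces have size at most $s$, and with $\nu(\Delta)\leq t$. Then
\[
\reg\kk[\Delta]\leq D\big(\ln\log_2n+s\ln(2d+2)\big)+1.
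\]
\end{thm}

\begin{proof}
Write $\reg\kk[\Delta]=k+1$. We may assume $k\geq0$. We construct complexes $\Delta_0,\dots,\Delta_{k+1}$ such that $\Delta_i$ is a vertex minimal $(k-i)$-cycle. For $\Delta_0$ take a restriction of $\Delta$. Given $\Delta_i$ with $i\leq k$, let $x$ be a vertex lying in the fewest facets of $\Delta_i$. By Lemma~\ref{lem:MV}(a), we can take for $\Delta_{i+1}$ a restriction of $\lk_{\Delta_i}x$.

Let $M_i$ be the number of facets of $\Delta_i$. Then $M_0\leq n^D$, $M_{k+1}\geq1$, and $M_{i+1}$ is at most the number of facets of $\Delta_i$ containing $x$. We estimate this last number in two ways. First, $\Delta_i$ has at least $M_i^{1/D}$ vertices by Theorem~\ref{thm:Yol}, and each facet has at most $d+1$. Second, $\Delta_i$ is not a simplex, so it has a missing face $\sigma$ with $|\sigma|\leq s$, and each facet omits a vertex of $\sigma$. Averaging over all vertices and over $\sigma$, respectively, gives
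\begin{equation}\label{eq:two}
M_{i+1}\leq(d+1)M_i^{1-1/D}\qquad\text{and}\qquad M_{i+1}\leq\left(1-\tfrac1s\right)M_i .
\end{equation}

Iterating the first inequality yields $\ln M_i\leq e^{-i/D}D\ln n+D\ln(d+1)$. Let $j=\lceil D\ln\log_2n\rceil$. If $k+1\leq j$, we are done. Otherwise $\ln M_j\leq D\ln(2d+2)$, and the second inequality in \eqref{eq:two} gives
\[
0\leq\ln M_{k+1}\leq D\ln(2d+2)-\frac{k+1-j}{s}.
\]
Thus $k+1\leq j+sD\ln(2d+2)$.
\end{proof}

\section{Strengthening of results on connectivity}

We first strengthen part (a) of Theorem~\ref{thm:Bal}.

\begin{cor}\label{cor:general}
Let $G$ be the 1-skeleton of a $d$-dimensional vertex minimal $k$-cycle $\Delta$, with $k\geq1$. Suppose that the missing faces of $\Delta$ have size at most $s$ and that $\nu(\Delta)\leq t$, and let $D$ be as in \eqref{eq:D}. Then $G$ is $\lceil2^E\rceil$-connected, where
\[
E=\frac{e^{(k-1)/D}}{(2d+2)^s}.
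\]
\end{cor}

\begin{proof}
Let $\Sigma$ be either the link of a vertex or the restriction of $\Delta$ to a set whose deletion disconnects $G$. By Lemma~\ref{lem:MV} we have $\HH_{k-1}(\Sigma)\neq0$. So $\Sigma$ has at least two vertices and $\reg\kk[\Sigma]\geq k$. Theorem~\ref{thm:general} applies to $\Sigma$ and gives $|V(\Sigma)|\geq2^E$. The case of links shows that $G$ has more than $\lceil2^E\rceil$ vertices, and the other case shows that no smaller set disconnects $G$.
\end{proof}

For a $d$-pseudomanifold we have $k=d$. As soon as $d-1\geq(s+1)D\ln(2d+2)$, the corollary gives connectivity at least $4^{d+1}$, whereas Theorem~\ref{thm:Bal}(a) gives at most $2d$. So, for fixed $s$, the linear bound can be close to the truth only if $\nu(\Delta)=\Omega(d/\log d)$. The next example shows that the ratio $k/t$ has to enter any such statement.

\begin{ex}
Every missing edge of a join lies in one of the factors, and links in a join are joins of links. Hence $\nu(\Delta_1*\Delta_2)=\nu(\Delta_1)+\nu(\Delta_2)$. The boundary of a simplex of positive dimension has $\nu=1$. The $k$-spheres that attain the bound of Theorem~\ref{thm:Bal}(a) in \cite{Bal17} are joins of boundaries of simplices with at most $s$ vertices each, so they have $\nu\geq(k+1)/(s-1)$.

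At the other extreme, Januszkiewicz and \'Swi\k{a}tkowski \cite{JS03} constructed 1-step linear pseudomanifolds of every dimension $c\geq1$. These have $\nu=1$. If one of them has $N$ vertices, then the join of $t$ copies of it is a flag pseudomanifold of dimension $t(c+1)-1$, with $\nu=t$ and only $tN$ vertices. Thus no lower bound for the connectivity can grow faster than linearly in $k$ while $(k+1)/t$ stays fixed.
\end{ex}

In the setting of Theorem~\ref{thm:Bal}(b) the dimension plays no role, and we may delete whole faces instead of single vertices.

\begin{cor}\label{cor:flag}
Let $G$ be the 1-skeleton of a vertex minimal $k$-cycle $\Delta$, with $k\geq2$. Suppose that $\Delta$ is flag and has no induced $m$-cycle for $4\leq m\leq q+3$. Put
\[
M=\left\lceil2^{(5/4)^{k-11}}\right\rceil\ \text{ if }q=1,\qquad\qquad M=r^{r^{k-2}}\ \text{ with }r=\left\lfloor\tfrac{q+2}{2}\right\rfloor\ \text{ if }q\geq2.
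\]
Then $G$ is $M$-connected. More strongly, deleting all the vertices of fewer than $M$ faces of $\Delta$ leaves a nonempty connected graph.
\end{cor}

\begin{proof}
Let $S$ be either the set of neighbors of a vertex or a set whose deletion disconnects $G$. By Lemma~\ref{lem:MV} we have $\HH_{k-1}(\Delta|_S)\neq0$. By \eqref{eq:allk} if $q=1$, and by Theorem~\ref{thm:long} if $q\geq2$, at least $M$ cliques are needed to cover $S$. In particular $|S|\geq M$. The case of neighborhoods shows that $G$ has more than $M$ vertices and is not covered by fewer than $M$ faces. The other case gives the remaining claims.
\end{proof}

For each fixed $q$, this exceeds the bound of Theorem~\ref{thm:Bal}(b) for all large $k$, although the latter can be better for small $k$. For $q\geq4$ we have $r\geq3$, so Theorem~\ref{thm:long} improves on Theorem~\ref{thm:CKV} for large $d$ even under the top homology hypothesis. For $q=1$, Theorem~\ref{thm:CKV} remains the stronger one where it applies.

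Two questions are left open. First, we have no matching construction. The known $q$-step linear complexes with homology in high degree \cite{JS03,Osa13,CKV19} are not known to have doubly exponential size, so we cannot say whether $\log\log n$ is the true order of the largest regularity. Second, we do not know whether the term $\ln(2d+2)$ in Theorem~\ref{thm:general} can be replaced by a constant depending only on $s$ and $t$. Theorem~\ref{thm:square} shows that it can when $s=2$ and $t=1$.

\begin{thebibliography}{99}

\bibitem{AGV15}
K.~A. Adiprasito, A.~Goodarzi, and M.~Varbaro.
\newblock Connectivity of pseudomanifold graphs from an algebraic point of view.
\newblock {\em C. R. Math. Acad. Sci. Paris}, 353(12):1061--1065, 2015.

\bibitem{ANT20}
K.~Adiprasito, E.~Nevo, and M.~Tancer.
\newblock On Betti numbers of flag complexes with forbidden induced subgraphs.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 168, 2020. arXiv:1602.01761.

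\bibitem{Ath11}
C.~A. Athanasiadis.
\newblock Some combinatorial properties of flag simplicial pseudomanifolds and spheres.
\newblock {\em Ark. Mat.}, 49(1):17--29, 2011.

\bibitem{BY89}
E.~Balas and C.~S. Yu.
\newblock On graphs with polynomially solvable maximum-weight clique problem.
\newblock {\em Networks}, 19:247--253, 1989.

\bibitem{Bal61}
M.~L. Balinski.
\newblock On the graph structure of convex polyhedra in $n$-space.
\newblock {\em Pacific J. Math.}, 11(2):431--434, 1961.

\bibitem{Bal17}
G.~Balletti.
\newblock Connectivity through bounds for the Castelnuovo--Mumford regularity.
\newblock {\em J. Combin. Theory Ser. A}, 147, 2017. arXiv:1412.5920.

\bibitem{Bar82}
D.~Barnette.
\newblock Decompositions of homology manifolds and their graphs.
\newblock {\em Israel J. Math.}, 41(3):203--212, 1982.

\bibitem{BV15}
A.~Bj\"orner and K.~Vorwerk.
\newblock On the connectivity of manifold graphs.
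\newblock {\em Proc. Amer. Math. Soc.}, 143(10):4123--4132, 2015.

\bibitem{CKV16}
A.~Constantinescu, T.~Kahle, and M.~Varbaro.
\newblock Linear syzygies, flag complexes, and regularity.
\newblock {\em Collect. Math.}, 67, 2016. arXiv:1410.4582.

\bibitem{CKV19}
A.~Constantinescu, T.~Kahle, and M.~Varbaro.
\newblock Linear syzygies, hyperbolic Coxeter groups and regularity.
\newblock {\em Compos. Math.}, 155, 2019. arXiv:1705.01802.

\bibitem{DHS13}
H.~Dao, C.~Huneke, and J.~Schweig.
\newblock Bounds on the regularity and projective dimension of ideals associated to graphs.
\newblock {\em J. Algebraic Combin.}, 38(1):37--55, 2013.

\bibitem{EGHP05}
D.~Eisenbud, M.~Green, K.~Hulek, and S.~Popescu.
\newblock Restricting linear syzygies: algebra and geometry.
\newblock {\em Compos. Math.}, 141(6):1460--1478, 2005.

\bibitem{Hoc77}
M.~Hochster.
\newblock Cohen--Macaulay rings, combinatorics, and simplicial complexes.
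\newblock In {\em Ring theory, II}, pages 171--223. Dekker, New York, 1977.

\bibitem{JS03}
T.~Januszkiewicz and J.~\'Swi\k{a}tkowski.
\newblock Hyperbolic Coxeter groups of large dimension.
\newblock {\em Comment. Math. Helv.}, 78(3):555--583, 2003.

\bibitem{Osa13}
D.~Osajda.
\newblock A construction of hyperbolic Coxeter groups.
\newblock {\em Comment. Math. Helv.}, 88:353--367, 2013.

\bibitem{Wag80}
S.~Wagon.
\newblock A bound on the chromatic number of graphs without certain induced subgraphs.
\newblock {\em J. Combin. Theory Ser. B}, 29:345--346, 1980.

\bibitem{Yol18}
N.~Yolov.
\newblock Blocker size via matching minors.
\newblock {\em Discrete Math.}, 341, 2018. arXiv:1606.06263.

\end{thebibliography}

\end{document}
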